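\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\len}{\mathsf{len}}
\newcommand{\rad}{\mathsf{rad}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}

\title{Optimal stochastic planarization by edge deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sidiropoulos \cite{Sid10} proved that graphs of genus $g$ embed stochastically into planar graphs with distortion $O(\log g)$, and Makarychev and Sidiropoulos \cite{MS12} showed how to find the embedding without a drawing.
We strengthen this theorem in two ways.
First, our planar graphs are \emph{spanning subgraphs} of the input.
Second, our distortion is $O(\log \kappa)$, where $\kappa$ is the maximum number of vertex-disjoint non-planar subgraphs.
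This number is at most $g$, and it can be one when $g$ is arbitrarily large.
The bound is optimal, and is achieved in polynomial time.

The same result holds with planar graphs replaced by any proper minor-closed family that is closed under 1-sums.
We also show that a graph of Euler genus $g$ has a random spanning subgraph with \emph{constant} distortion that is planar apart from $9g$ edges.
\end{abstract}

\section{Introduction}

A stochastic embedding replaces a graph by a random simpler one, in which no distance shrinks, and every distance grows by a small factor in expectation.
Algorithms for the simpler graphs then apply to the original one.
Planar graphs are a natural target, because so many problems are easier on them.

Indyk and Sidiropoulos \cite{IS07} embedded graphs of genus $g$ into planar graphs with distortion $2^{O(g)}$.
Borradaile, Lee and Sidiropoulos \cite{BLS09} obtained $O(g^2)$, along with a lower bound of $\Omega(\log g)$.
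Sidiropoulos \cite{Sid10} matched the lower bound, and Makarychev and Sidiropoulos \cite{MS12} removed the need for a drawing from his algorithm.

These results leave two questions open.
The first is whether one can planarize just by \emph{deleting edges}.
The embeddings of \cite{BLS09,Sid10,MS12} make many copies of parts of the input, so their output is not a subnetwork of it.
For subgraphs we know of no earlier bound in terms of $g$ alone that is subexponential.
The analogous question for trees was asked by Alon, Karp, Peleg and West \cite{AKPW}, and was settled only recently by Hajiaghayi \cite{Haj26}.

The second question is whether the genus is the right parameter.
Let $\kappa(G)$ be the maximum number of vertex-disjoint non-planar subgraphs of $G$.
It is at most the genus of $G$, whether orientable, non-orientable, or Euler (see \cite{RS24}).
It can also be far smaller: for $n\geq 3$ the graph $K_{3,n}$ has genus $\Theta(n)$, and $\kappa=1$.
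Robertson and Seymour \cite{RS24} showed that deleting some number $f(\kappa)$ of vertices leaves a graph of bounded genus.
With \cite{LS09,Sid10} this bounds the distortion by a function of $\kappa$, but their theorem gives no explicit $f$, and the resulting embedding is again not into subgraphs.

We answer both questions at once.

\begin{theorem}[Planarization by edge deletions]\label{thm:main}
Every non-planar graph $G$ embeds stochastically into its planar spanning subgraphs with distortion $O(\log(\kappa(G)+1))$.
In particular, the distortion is $O(\log(g+1))$ if $G$ has genus $g$.
The distribution can be found in randomized polynomial time, given only $G$.
\end{theorem}

The proof uses no topology, and it gives a more general statement.
Call a graph family $\F$ \emph{admissible} if it is closed under minors and 1-sums, contains $K_2$, and does not contain all graphs.
Examples are forests, planar graphs, and the $M$-minor-free graphs for any 2-connected graph $M$.
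An \emph{obstruction} in $G$ is a connected subgraph that is not in $\F$.
We write $\nu_\F(G)$ for the maximum number of vertex-disjoint obstructions.

\begin{theorem}[Arbitrary targets]\label{thm:general}
Let $\F$ be admissible, with $K_r\notin\F$, and let $G$ be a graph with $\nu=\nu_\F(G)\geq 1$.
\begin{description}
\item{(i)} $G$ embeds stochastically into its spanning subgraphs in $\F$, with distortion $O(r^2\log(r\nu))$.
\item{(ii)} $G$ embeds stochastically with distortion $O(r^2)$ into spanning subgraphs that belong to $\F$ after the deletion of $(r\nu)^{O(1)}$ edges.
\end{description}
For fixed $\F$, the distribution in (i) can be found in randomized polynomial time, given only $G$.
\end{theorem}

Theorem \ref{thm:main} is part (i) for planar graphs, with $r=5$.
Part (ii) is a stochastic form of the Erd\H{o}s--P\'osa property.
When $M$ is non-planar, no function of $\nu$ bounds the number of vertices needed to hit all $M$-minors \cite{RS86}.
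After a random deletion of edges with constant distortion, polynomially many suffice.
We do not determine the best polynomial, or the best dependence on $r$.
In terms of the genus, we do obtain the right number of edges.

\begin{theorem}[Constant distortion]\label{thm:genus}
Every graph of Euler genus $g\geq 1$ embeds stochastically with distortion $O(1)$ into spanning subgraphs that are planar after the deletion of at most $9g$ edges.
\end{theorem}

The logarithm in Theorem \ref{thm:general}(i) is necessary for every admissible $\F$.
If $9g$ is replaced by $g/8$ in Theorem \ref{thm:genus}, the distortion becomes $\Omega(\log g)$.
Both facts are shown in Section \ref{sec:planarization}.

\subsection{Our techniques}

The proof in \cite{Sid10} cuts the surface along $O(g)$ shortest paths, and embeds their union into a random tree.
The rest of the graph is then attached using the Peeling Lemma of Lee and Sidiropoulos \cite{LS09}.
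The paths may have arbitrarily many vertices, so they require a special tree embedding, and neither step produces subgraphs.

We replace the paths by a small set $X$ of \emph{vertices}, which we call a \emph{core}.
Deleting $X$ need not make the graph planar.
We only ask that for every $\Delta$, the vertices at distance at least $\Delta$ from $X$ can be randomly partitioned at scale $\Delta$ as if they formed a planar graph.
The existence of a core of size $\kappa^{O(1)}$ follows from an Erd\H{o}s--P\'osa theorem for subgraphs of bounded radius.
Its proof uses the decomposition of a minor-free graph into shortest paths that originates with Andreae \cite{And86} (see also \cite{AGGNT,HOQRS}).
The greedy argument on top of it is in the spirit of Dvo\v{r}\'ak \cite{Dvo13}, and a related Helly-type property appears in \cite{HLMR}.
On a surface, a variant of the greedy generators of Erickson and Whittlesey \cite{EW05} gives a core of size $2g+1$.

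Next we prove a version of the Peeling Lemma for spanning subgraphs.
As in the extension theorem of Lee and Naor \cite{LN05}, we use clusters whose diameter is proportional to their distance from $X$.
Englert et al.\ \cite{EGKRTT} showed how to make the set of vertices assigned to each point of $X$ connected.
We need more, namely short paths to $X$ \emph{inside} these sets.
We therefore accept a cluster only if it can be joined to the finished part of the graph through a few other clusters, and we partition the remaining vertices again with fresh randomness.
This plays the role of the hop bound in the shortcut partitions of \cite{CCLMST}.

Contracting the resulting pieces leaves a graph on $X$, in which we pick a random spanning tree.
This last step is our only use of the preprint \cite{Haj26}.
The earlier trees of Abraham and Neiman \cite{AN19} would cost an extra factor of $O(\log\log\kappa)$ in Theorem \ref{thm:main}.
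Theorems \ref{thm:general}(ii) and \ref{thm:genus}, and Corollaries \ref{cor:instance} and \ref{cor:sdp} below, use neither result.

\subsection{Applications}

Throughout this subsection, $G$ is a non-planar graph of Euler genus $g$, and $\kappa=\kappa(G)$.

\paragraph{Optimization}
The reduction of linear minimization problems to planar instances in \cite{Sid10,MS12} now loses only a factor of $O(\log(\kappa+1))$.
Since we embed into subgraphs, the duality between distances and capacities of R\"acke \cite{Rac08} and Andersen and Feige \cite{AF09} also applies.
It gives a counterpart for cuts.

\begin{corollary}\label{cor:cuts}
For any positive capacities on $E(G)$, there is a random planar spanning subgraph $H$ of $G$, with its own capacities, such that the following holds.
The capacity of every cut in $H$ is at least its capacity in $G$, and in expectation at most $O(\log(\kappa+1))$ times that.
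\end{corollary}

\paragraph{Metric embeddings}
For $Y\subseteq V(G)$, let $\pi(Y)$ be the infimal distortion of a stochastic embedding of $(Y,d_G)$ into arbitrary planar graphs.
A few points determine this quantity on every instance.

\begin{corollary}\label{cor:instance}
There is a set $X$ of at most $\min\{2g+1,\,O(\kappa^4\log(\kappa+1))\}$ vertices such that $\pi(X)\leq \pi(V(G))\leq O(\pi(X))$.
\end{corollary}

By \cite{FRT04} we have $\pi(X)=O(\log(|X|+1))$, so this already improves the bound of \cite{Sid10} to $O(\log(\kappa+1))$.

Let $\alpha$ be the supremal distortion needed to embed a planar graph into $L_1$.
Lee and Sidiropoulos \cite{LS10} bounded the gap of the linear relaxation of Sparsest-Cut with general demands by $O(\alpha+\log g)$.
The semidefinite relaxation does better.

\begin{corollary}\label{cor:sdp}
For any capacities on $E(G)$ and any demands, the Goemans--Linial relaxation of Sparsest-Cut has integrality gap $O(\alpha+\sqrt{\log(\kappa+1)})$.
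\end{corollary}

A recent preprint \cite{OpenAI} shows that $\alpha=O(1)$.
The gap on graphs of genus $g$ is then $O(\sqrt{\log (g+1)})$.
Since $n$-vertex graphs have genus $O(n^2)$, this matches the $\Omega(\sqrt{\log n})$ lower bound of Naor and Young \cite{NY18}.

\subsection{Preliminaries}

Graphs are finite and simple, with positive edge lengths $\len$, which are rational in algorithmic statements.
The input graph $G$ is connected.
A subgraph $K$ inherits its lengths from $G$, and $d_K$ is the shortest-path distance inside $K$.
The diameter of $K$, and its radius $\rad(K)=\min_u\max_v d_K(u,v)$, are measured in $d_K$.
A vertex $u$ attaining the minimum is a \emph{center} of $K$.

\paragraph{Minors and surfaces}
A \emph{1-sum} of two disjoint graphs identifies a vertex of one with a vertex of the other.
Joining two disjoint graphs by one edge amounts to two 1-sums involving $K_2$.
So admissible families are closed under this operation, and hence also under disjoint unions.

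A closed connected surface $S$ has \emph{Euler genus} $2-\chi(S)$, which is also the dimension of $H_1(S;\mathbb{Z}_2)$.
The Euler genus of a graph is the least Euler genus of a surface on which it can be drawn without crossings.
A graph of Euler genus at most $g$ with $n\geq 3$ vertices has at most $3n-6+3g$ edges \cite{MT01}.

\paragraph{Metric embeddings}
A \emph{stochastic embedding} of $(Y,d)$ with distortion $D$ is a random map $\varphi$ into a random graph $J$, such that for all $x,y\in Y$ the distance $d_J(\varphi(x),\varphi(y))$ is always at least $d(x,y)$, and has expectation at most $D\cdot d(x,y)$.
For spanning subgraphs of $G$ the map is the identity, and the lower bound is automatic.
When $d=d_G$, the triangle inequality shows that it suffices to prove $\E[d_J(\varphi(u),\varphi(v))]\leq D\cdot\len(e)$ for every edge $e=\{u,v\}$.

\paragraph{Random partitions}
A \emph{$(\beta,\Delta)$-partition} of a graph $J$ is a random partition of $V(J)$ into clusters with two properties.
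Every cluster $C$ induces a connected graph $J[C]$ of diameter at most $\Delta$.
Every edge $e$ is \emph{cut}, i.e.\ has its ends in different clusters, with probability at most $\beta\cdot\len(e)/\Delta$.

\subsection{Organization}
Section \ref{sec:hitting} finds a small set of vertices that is close to every obstruction, relative to the radius of the obstruction.
Section \ref{sec:cores} constructs cores.
Section \ref{sec:peeling} proves the Peeling Lemma for spanning subgraphs.
Section \ref{sec:planarization} derives the theorems, the lower bounds, and the corollaries.

\section{Hitting obstructions at all scales}\label{sec:hitting}

In this section $G$ has no $K_t$ minor, where $t\geq 3$.
The first lemma is known \cite{And86,AGGNT,HOQRS}, and we include its short proof.
Two disjoint sets of vertices are \emph{adjacent} if some edge joins them.

\begin{lemma}\label{lem:order}
There is a partition $Z_1,\ldots,Z_N$ of $V(G)$ such that for every $j$, the graph $G_j=G[Z_j\cup\dots\cup Z_N]$ satisfies the following.
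\begin{description}
\item{(i)} $Z_j$ is the vertex set of a union of at most $t$ shortest paths of $G_j$.
\item{(ii)} Every component of $G_j$ is adjacent to at most $t-2$ of the parts $Z_1,\ldots,Z_{j-1}$.
\end{description}
\end{lemma}
\begin{proof}
We construct connected parts one at a time.
We maintain the invariant that for each component $C$ of $G_j$, the earlier parts adjacent to $C$ are pairwise adjacent.
Together with $C$ they form a clique minor, so (ii) follows.

To define $Z_j$, pick a component $C$ of $G_j$ and a vertex $z$ of $C$.
For each earlier part adjacent to $C$, take a shortest path in $C$ from $z$ to a neighbor of that part.
Let $Z_j$ consist of $z$ and the vertices of these paths.
It is adjacent to all earlier parts that are adjacent to $C$, and to no other component of $G_j$.
Hence the invariant is preserved.
\end{proof}

\begin{lemma}[One scale]\label{lem:one}
Let $\K$ be a family of connected subgraphs of $G$, each of radius at most $R$.
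Then for some $p\geq 0$, the family has $p$ vertex-disjoint members, and there are at most $pt^2$ paths in $G$, each of length at most $6R$, whose union meets every member.
\end{lemma}
\begin{proof}
Take the partition from Lemma \ref{lem:order}.
For $K\in\K$, let $j(K)$ be the least $j$ such that $K$ meets $Z_j$.
We repeat the following step as long as some member avoids all paths selected so far.

Among such members choose $K$ with $j=j(K)$ maximum.
Let $C$ be the component of $G_j$ containing $K$.
Let $I$ consist of $j$, and of all $i<j$ such that $Z_i$ is adjacent to $C$.
For every $i\in I$, and every one of the paths $P$ forming $Z_i$, mark the vertices $v$ of $P$ with $d_{G_i}(v,K)\leq 2R$.
If there are any, select the minimal subpath of $P$ containing them.

A step selects at most $t^2$ paths.
Since $K\subseteq G_i$ has diameter at most $2R$, any two marked vertices of $P$ are within distance $6R$ in $G_i$.
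As $P$ is a shortest path of $G_i$, the selected subpath has length at most $6R$.

We claim that if $K'\in\K$ meets $K$ and avoids the previously selected paths, then it contains a marked vertex.
Let $w\in V(K)\cap V(K')$.
Since $j(K')\leq j$, there is a path in $K'$ of length at most $2R$ from $w$ to $Z_1\cup\dots\cup Z_j$.
Stop it at its first vertex $v$ in this set, and say $v\in Z_i$.
If $v=w$, then $i=j$.
Otherwise, all vertices before $v$ lie in $C$, so either $i=j$, or $Z_i$ is adjacent to $C$.
In all cases $i\in I$, and the path from $w$ to $v$ lies in $G_i$.
Thus $v$ is marked.

The claim with $K'=K$ shows that the process ends.
It also shows that members chosen in later steps are disjoint from $K$.
We let $p$ be the number of steps.
\end{proof}

There can be arbitrarily many scales, so we cannot afford a full packing at each of them.
The next proof arranges that packings at distant scales are disjoint from each other.

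\begin{lemma}[All scales]\label{lem:all}
Let $\F$ be admissible, let $\nu=\nu_\F(G)\geq 1$, and let $L\geq 2$.
There is a non-empty set $X\subseteq V(G)$ of size $O(\nu t^2L\log L)$ such that every obstruction $K$ satisfies
\[
d_G(K,X)<\rad(K)/L.
\]
\end{lemma}
\begin{proof}
Choose obstructions greedily for as long as possible, each of minimum radius among those disjoint from the previous ones.
Let $X_0$ contain one center of each, so that $1\leq |X_0|\leq\nu$.
Every obstruction $K$ meets a chosen one, and the first one that it meets has radius at most $\rad(K)$.
Therefore
\begin{equation}\label{eq:near}
d_G(v,X_0)\leq 3\,\rad(K)\qquad\text{for all } v\in V(K).
\end{equation}

For $i\in\mathbb{Z}$, let $\K_i$ be the family of obstructions $K$ with $\rad(K)\leq 2^i$ and $d_G(K,X_0)\geq 2^{i-1}/L$.
By \eqref{eq:near}, all its members lie in
\[
A_i=\{v: 2^{i-1}/L\leq d_G(v,X_0)\leq 3\cdot 2^i\}.
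\]
Lemma \ref{lem:one}, applied to $\K_i$ with $R=2^i$, gives $p_i$ disjoint obstructions in $A_i$, and at most $p_it^2$ paths.
Let $q=\lfloor\log_2(6L)\rfloor+1$.
The sets $A_i$ and $A_{i'}$ are disjoint when $|i-i'|\geq q$.
So the sum of the $p_i$ over any residue class modulo $q$ is at most $\nu$, and $\sum_i p_i\leq q\nu$.

On each path obtained for $\K_i$, take a maximal set of vertices whose pairwise distances along the path are at least $2^{i-1}/L$.
This set has at most $12L+1$ elements, and every vertex of the path is at distance less than $2^{i-1}/L$ from it.
Let $X$ be the union of $X_0$ and all these sets.
Then $|X|\leq \nu+q\nu t^2(12L+1)$.

An obstruction $K$ has more than one vertex, so $2^{i-1}<\rad(K)\leq 2^i$ for some $i$.
Either $d_G(K,X_0)<2^{i-1}/L$, or $K$ belongs to $\K_i$ and meets one of the paths obtained for $\K_i$.
In both cases $d_G(K,X)<2^{i-1}/L<\rad(K)/L$.
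\end{proof}

\section{Cores and their partitions}\label{sec:cores}

Fix an admissible family $\F$, and let $\beta\geq 1$.
A non-empty set $X\subseteq V(G)$ is a \emph{$\beta$-core} if for every $\Delta>0$ and every
\[
U\subseteq\{v: d_G(v,X)\geq\Delta\},
\]
the graph $G[U]$ has a $(\beta,\Delta)$-partition in which every cluster induces a member of $\F$.
Both of our constructions of cores use the following theorem of Filtser, which sharpens a bound of Abraham et al.\ \cite{AGGNT}.

\begin{theorem}[\cite{Fil19}]\label{thm:strong}
There is an absolute constant $c\geq 1$ such that for all $t$ and $\Delta>0$, every $K_t$-minor-free graph has a $(ct,\Delta)$-partition, which can be sampled in polynomial time.
\end{theorem}

\begin{lemma}\label{lem:core}
If $K_r\notin\F$ and $\nu=\nu_\F(G)\geq 1$, then $G$ has an $O(r)$-core of size $O(r^3\nu^4\log(r\nu))$.
\end{lemma}
\begin{proof}
Let $t=r(\nu+1)$.
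A $K_t$ minor would contain $\nu+1$ disjoint $K_r$ minors, so $G$ has none.
Let $X$ be given by Lemma \ref{lem:all} with $L=t$.
Its size is $O(\nu t^3\log t)$, as required.

Given $\Delta$ and $U$, first take a $(ct,t\Delta)$-partition of $G[U]$.
It cuts an edge $e$ with probability at most $c\cdot\len(e)/\Delta$.
Each of its clusters induces a connected graph $K$ with
\[
d_G(K,X)\geq\Delta\geq\rad(K)/t.
\]
By the choice of $X$, this graph is not an obstruction.
So $K\in\F$, and in particular $K$ has no $K_r$ minor.
Now refine each cluster by a $(cr,\Delta)$-partition.
The result is a $(c(r+1),\Delta)$-partition of $G[U]$ whose clusters induce members of $\F$.
\end{proof}

\begin{lemma}\label{lem:surface}
Let $\F$ be the family of planar graphs.
If $G$ has Euler genus $g$, then it has an $O(1)$-core of size at most $2g+1$.
\end{lemma}
\begin{proof}
Draw $G$ on a surface $S$ of Euler genus $g$.
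Let $T$ be a shortest-path tree with root $z$, and let $h(v)=d_G(z,v)$.
For an edge $e=\{u,v\}$ outside $T$, let $h(e)=\max\{h(u),h(v)\}$, and let $\gamma_e$ be the cycle in $T+e$.
Scan these edges in non-decreasing order of $h$.
Select $e$ if the class of $\gamma_e$ in $H_1(S;\mathbb{Z}_2)$ is not in the span of the classes of the previously selected cycles.
At most $g$ edges are selected.
Let $X$ consist of their ends and $z$.

We claim that for all $a\in\mathbb{R}$ and $\Delta>0$, the set
\[
W=\{v: a\leq h(v)<a+\Delta,\ d_G(v,X)\geq\Delta\}
\]
induces a planar graph.
Consider a selected edge $e$ with $h(e)<a+\Delta$.
Each vertex $v$ of $\gamma_e$ lies on the path in $T$ from $z$ to an end $x$ of $e$.
If $h(v)\geq a$, then $d_G(v,x)=h(x)-h(v)<\Delta$.
Hence $\gamma_e$ is disjoint from $W$.

A cycle in $G[W]$ is the sum modulo 2 of the cycles $\gamma_e$ over its non-tree edges, and all these edges have $h(e)<a+\Delta$.
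By the order of the scan, it is homologous to a sum of selected cycles $\gamma_e$ with $h(e)<a+\Delta$.
Such a sum is disjoint from the drawing of $G[W]$.
It follows that any two cycles of $G[W]$, equal or not, have intersection number zero modulo 2.

Let $S'$ be a regular neighborhood in $S$ of a component of $G[W]$.
The cycles of the component generate $H_1(S';\mathbb{Z}_2)$, so the intersection form of $S'$ vanishes.
A handle or a crosscap would make it non-zero.
Thus $S'$ is a sphere with holes, and the claim follows.

Given $\Delta$ and $U$, pick $\eta\in[0,1)$ uniformly, and split $U$ according to the value of $\lfloor h(v)/\Delta+\eta\rfloor$.
This cuts an edge $e$ with probability at most $\len(e)/\Delta$.
By the claim, each part induces a planar graph.
Refining each part by a $(5c,\Delta)$-partition shows that $X$ is a $(5c+1)$-core.
\end{proof}

\section{Peeling onto a core}\label{sec:peeling}

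Suppose that $F$ is a spanning subgraph of $G$ in which every component contains exactly one vertex of $X$.
We write $f(v)$ for the vertex of $X$ in the component of $v$.
For a vertex $v$ and an edge $e=\{u,v\}$ of $G$, we set
\[
\rho(v)=d_F(v,f(v)),\qquad \lambda(e)=\rho(u)+\len(e)+\rho(v).
\]
In this section we prove the following.

\begin{lemma}[Spanning Peeling Lemma]\label{lem:peeling}
Let $X$ be a $\beta$-core of $G$.
There is a random spanning subgraph $F\in\F$ of $G$, with exactly one vertex of $X$ in each component, such that for every $e\in E(G)$,
\[
\E\left[\lambda(e)\cdot\one_{e\notin F}\right]\leq O(\beta^2)\cdot\len(e).
\]
\end{lemma}

Let $\delta(v)=d_G(v,X)$, and $m=\lceil 8\beta\rceil$.
For each $v\notin X$ fix a \emph{parent} $p(v)$, which is the next vertex on a shortest path from $v$ to $X$.
Pick $\theta\in[1,2)$ uniformly at random, and for $i\in\mathbb{Z}$ let
\[
V_i=\{v:\theta 2^i\leq\delta(v)<\theta 2^{i+1}\},\qquad W_i=\{v:\delta(v)<\theta 2^i\}.
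\]
The \emph{layers} $V_i$ partition $V(G)\setminus X$.
Every $v\in V_i$ satisfies $2^i\leq\delta(v)<4\cdot 2^i$, and $p(v)\in V_i\cup W_i$.

We start with $F$ having no edges.
Given $\theta$, we process the layers independently of each other.
For the layer $V_i$ we set $U_1=V_i$, and perform the following steps in rounds $s=1,2,\ldots$, until $U_s$ is empty.

\begin{description}
\item{\textbf{Partitioning step:}}
Using fresh randomness, sample a $(\beta,2^i)$-partition of $G[U_s]$ whose clusters induce members of $\F$.
It exists because $X$ is a $\beta$-core.

\item{\textbf{Linking step:}}
A cluster has \emph{depth} $1$ if it contains a vertex $v$ with $p(v)\notin U_s$.
It has depth $j+1$ if it has no smaller depth, and contains a vertex $v$ whose parent lies in a cluster of depth $j$.
In both cases we fix one such $v$, and call the edge $\{v,p(v)\}$ the \emph{link} of the cluster.

\item{\textbf{Accepting step:}}
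For every cluster $C$ of depth at most $m$, add to $F$ the link of $C$, and all edges of $G[C]$.
We say that $C$ and its vertices are \emph{accepted}.
Let $U_{s+1}$ be the union of the other clusters.
\end{description}

A vertex of $U_s$ minimizing $\delta$ lies in a cluster of depth $1$, so every round makes progress.

Order the accepted clusters by layer, then by round, and then by depth.
The link of each cluster leads to $X$, or to an earlier cluster.
So $F$ is built from the isolated vertices of $X$ by repeatedly attaching a connected member of $\F$ with a single edge.
Therefore $F\in\F$, and each component of $F$ contains exactly one vertex of $X$.
Moreover, attaching a cluster does not change the distances between earlier vertices.
Hence the restriction of $\rho$ to $W_i$ is determined by $\theta$ and the random choices for the layers below $V_i$.

\subsection{Bounding the distortion}

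For $v\notin X$, let $s(v)$ be the round in which $v$ is accepted.
Let $\omega_i$ denote all the random choices for the layer $V_i$.

\begin{lemma}\label{lem:accept}
Condition on $\theta$, and on the first $s-1$ rounds for $V_i$.
Then each $v\in U_s$ is accepted in round $s$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
Follow parents from $v$ up to the first vertex whose parent is not in $U_s$.
This is a path in $G[U_s]$ of length at most $\delta(v)<4\cdot 2^i$, and it is determined before round $s$.
The expected number of its edges that are cut in round $s$ is at most $4\beta$.
By Markov's inequality, this number is less than $8\beta$ with probability at least $1/2$.
The path ends in a cluster of depth $1$.
Going back towards $v$, the depth increases only at cut edges, and by at most one at each.
So in this event the cluster of $v$ has depth at most $m$.
\end{proof}

Consequently, for $v\in V_i$ and $s\geq 0$,
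\begin{equation}\label{eq:rounds}
\Pr[s(v)>s\mid\theta]\leq 2^{-s},\qquad
\E[s(v)\mid\theta,\text{ the first $s$ rounds for $V_i$}]\leq s+2.
\end{equation}

\begin{lemma}\label{lem:radius}
For every vertex $v$ we have $\E[\rho(v)\mid\theta]\leq 20m\,\delta(v)$.
Moreover, if $v\in V_i$, then
\[
\E[\rho(v)\mid\theta,\omega_i]\leq 5m2^i\,(s(v)+2).
\]
\end{lemma}
\begin{proof}
Let $v\in V_i$.
Walk from $v$ inside its cluster to the link, cross the link, and continue in the same way until reaching a vertex $w(v)\in W_i$.
The pair (round, depth) decreases lexicographically from one cluster to the next, so we visit at most $m\cdot s(v)$ clusters.
Each cluster has diameter at most $2^i$, and each link has length less than $4\cdot 2^i$.
Thus
\begin{equation}\label{eq:walk}
\rho(v)\leq 5m2^i\,s(v)+\rho(w(v)).
\end{equation}

We show by induction on $i$ that $\E[\rho(w)\mid\theta]\leq 10m2^i$ for every $w\in W_i$.
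This is trivial when $i$ is so small that $W_i=X$.
Assume it for $i$, and let $v\in V_i$.
Given $\theta$, both $s(v)$ and $w(v)$ are determined by $\omega_i$, while the restriction of $\rho$ to $W_i$ is independent of $\omega_i$.
So \eqref{eq:walk} gives
\[
\E[\rho(v)\mid\theta,\omega_i]\leq 5m2^i\,s(v)+10m2^i,
\]
which is the second assertion.
By \eqref{eq:rounds} we have $\E[s(v)\mid\theta]\leq 2$, and so $\E[\rho(v)\mid\theta]\leq 10m2^{i+1}$.
Since $W_{i+1}=W_i\cup V_i$, this completes the induction.
The first assertion follows, because $2^i\leq\delta(v)$ on $V_i$, and $\rho=0$ on $X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:peeling}]
Fix an edge $e=\{u,v\}$ of length $\ell$, with $\delta(u)\leq\delta(v)$.
Note that $\delta(v)-\delta(u)\leq\ell$.
Let $\mathcal{A}$ be the event that no layer contains both $u$ and $v$.
Then $\E[\lambda(e)\one_{e\notin F}]\leq\ell+\Phi_1+\Phi_2$, where
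\[
\Phi_1=\E\left[(\rho(u)+\rho(v))\one_{\mathcal{A}}\right],\qquad
\Phi_2=\E\left[(\rho(u)+\rho(v))\one_{\neg\mathcal{A}}\one_{e\notin F}\right].
\]

The event $\mathcal{A}$ depends only on $\theta$, so Lemma \ref{lem:radius} gives $\Phi_1\leq 40m\,\delta(v)\Pr[\mathcal{A}]$.
If $\delta(v)\leq 2\ell$, this is at most $80m\ell$.
Otherwise $\delta(u)>\delta(v)/2$, and $\mathcal{A}$ occurs only if $\theta 2^i$ falls in the interval $(\delta(u),\delta(v)]$ for some $i$.
The variable $\theta 2^i$ is uniform on $[2^i,2^{i+1})$, and these ranges are disjoint.
Whenever such a range meets the interval, the density $2^{-i}$ is at most $2/\delta(u)$.
Hence $\Pr[\mathcal{A}]\leq 2\ell/\delta(u)\leq 4\ell/\delta(v)$.
In both cases,
\[
\Phi_1\leq 160m\ell.
\]

To bound $\Phi_2$, fix a value of $\theta$ for which $u,v\in V_i$.
Let $\mathcal{B}_s$ be the event that $u,v\in U_s$, and $e$ is cut in round $s$.
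If $e\notin F$, then $\mathcal{B}_s$ occurs for $s=\min\{s(u),s(v)\}$, since otherwise $u$ and $v$ would lie in the same accepted cluster.
By \eqref{eq:rounds},
\[
\Pr[\mathcal{B}_s\mid\theta]\leq 2^{1-s}\cdot\beta\ell/2^i.
\]
The event $\mathcal{B}_s$ is determined by the first $s$ rounds for $V_i$.
So Lemma \ref{lem:radius} and \eqref{eq:rounds} give
\[
\E\left[(\rho(u)+\rho(v))\one_{\mathcal{B}_s}\mid\theta\right]
\leq 10m2^i(s+4)\Pr[\mathcal{B}_s\mid\theta]
\leq 10m\beta\ell\,(s+4)2^{1-s}.
\]
Summing over $s\geq 1$ and averaging over $\theta$, we obtain $\Phi_2\leq 120m\beta\ell$.
Since $m\leq 9\beta$, the lemma follows.
\end{proof}

\section{Planarization}\label{sec:planarization}

It remains to connect the components of $F$.
We use the following theorem.

\begin{theorem}[\cite{Haj26}]\label{thm:trees}
Every connected graph on $n$ vertices embeds stochastically into its spanning trees with distortion $O(\log(n+1))$.
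The distribution can be computed in polynomial time.
\end{theorem}

Let $X$ be a $\beta$-core, and let $F$ be given by Lemma \ref{lem:peeling}.
We define a graph $Q$ on the vertex set $X$.
Distinct $x,y\in X$ are adjacent in $Q$ if some edge of $G$ joins their components in $F$.
Among these edges, we choose one edge $e$ minimizing $\lambda(e)$ as the \emph{representative} of $\{x,y\}$, and we give $\{x,y\}$ the length $\lambda(e)$.
Then $Q$ is a connected minor of $G$, and every edge $e=\{u,v\}$ of $G$ satisfies
\begin{equation}\label{eq:quotient}
d_G(f(u),f(v))\leq d_Q(f(u),f(v))\leq\lambda(e).
\end{equation}
For a spanning subgraph $Q'$ of $Q$, let $F+Q'$ be obtained by adding to $F$ the representatives of the edges of $Q'$.

\begin{lemma}[Lifting Lemma]\label{lem:lift}
Suppose that, given $F$, the graph $Q'$ is a random spanning subgraph of $Q$ with distortion at most $D$, where $D\geq 1$.
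Then $H=F+Q'$ is a random spanning subgraph of $G$ with distortion $O(\beta^2D)$.
\end{lemma}
\begin{proof}
The ends of an edge of $Q'$ with representative $e$ are joined in $H$ by a path of length $\lambda(e)$.
So $d_H\leq d_{Q'}$ on $X$.
Let $e=\{u,v\}$ be an edge of $G$.
If $e\in F$, then $d_H(u,v)\leq\len(e)$.
Otherwise, by \eqref{eq:quotient},
\[
\E[d_H(u,v)\mid F]\leq\rho(u)+\rho(v)+D\cdot d_Q(f(u),f(v))\leq(1+D)\lambda(e).
\]
Hence $\E[d_H(u,v)]\leq\len(e)+(1+D)\E[\lambda(e)\one_{e\notin F}]=O(\beta^2D)\cdot\len(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Use the core from Lemma \ref{lem:surface}, and apply Lemma \ref{lem:lift} with $Q'=Q$ and $D=1$.
The graph $F$ is planar.
The graph $Q$ has at most $2g+1$ vertices, and Euler genus at most $g$, so it has at most $9g$ edges.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Use the core from Lemma \ref{lem:core}, for which $\beta=O(r)$ and $|X|=(r\nu)^{O(1)}$.
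Lemma \ref{lem:lift} with $Q'=Q$ gives (ii), since $Q$ has at most $|X|^2$ edges.
For (i), let $Q'$ be the random spanning tree of $Q$ from Theorem \ref{thm:trees}.
Then $F+Q'$ is obtained from $F$ by repeatedly joining two components with one edge, so it belongs to $\F$.
By Lemma \ref{lem:lift}, the distortion is at most some $D_0=O(r^2\log(r\nu))$.

We now bound the running time for fixed $\F$, assuming first that $\nu$ is known.
Membership in $\F$ can be tested in polynomial time \cite{RS95,RS04}.
A graph contains an obstruction of radius at most $R$ if and only if one of its balls of radius $R$ induces an obstruction.
This test finds the obstructions that define $X_0$ in Lemma \ref{lem:all}.
It also performs a step of Lemma \ref{lem:one} for $\K_i$.
Namely, we apply it to $G_N,G_{N-1},\ldots$ in turn, after deleting the selected paths and the vertices at distance less than $2^{i-1}/L$ from $X_0$.
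The family $\K_i$ is empty unless $2^i$ lies between the least edge length and $2L$ times the diameter of $G$, so there are polynomially many scales.
The construction of $F$ takes at most $n=|V(G)|$ rounds in total.
By Theorems \ref{thm:strong} and \ref{thm:trees}, we can therefore sample $F+Q'$ in polynomial time.

When $\nu$ is unknown, we use a standard duality argument (cf.\ \cite{CCGGP,CV02}).
Let $\mathcal{H}$ be the set of connected spanning subgraphs of $G$ in $\F$.
For $H\in\mathcal{H}$ and a probability vector $y$ on $E(G)$, let
\[
\sigma(H,y)=\sum_{e=\{u,v\}\in E(G)}y_e\,d_H(u,v)/\len(e).
\]
Given $y$, run the sampler polynomially many times for each guess $1,\ldots,n$ of $\nu$, aborting runs that exceed the time bound.
Keep the output in $\mathcal{H}$ with the least $\sigma(H,y)$.
By Markov's inequality, it has $\sigma(H,y)\leq 2D_0$, except with exponentially small probability.

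For $D=1,2,4,\ldots$, run the ellipsoid method on the set of probability vectors $y$ with $\sigma(H,y)\geq D$ for all $H\in\mathcal{H}$.
Use the above procedure as the separation oracle, and move to the next $D$ if it finds no violated constraint.
With high probability, for some $D\leq 4D_0$ the method ends with polynomially many graphs whose constraints are infeasible.
By the minimax theorem, some distribution on these graphs has distortion at most $D$, and we find it by linear programming.
\end{proof}

\paragraph{Lower bounds}
The usual girth argument shows that our bounds are tight.
For every admissible $\F$ there is an integer $a$ such that members of $\F$ with $n$ vertices have at most $an$ edges \cite{Mad67}.
For infinitely many $n$ there is a connected $4(a+1)$-regular graph $G$ with $n$ vertices and girth $\Omega_a(\log n)$ \cite{ES63}.
Give its edges unit length.
A spanning subgraph that belongs to $\F$ after the deletion of at most $n$ edges misses at least half of the edges of $G$.
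So in any distribution over such subgraphs, some edge is missing with probability at least $1/2$, and the distortion is $\Omega_a(\log n)$.
Since $\nu_\F(G)\leq n$, Theorems \ref{thm:main} and \ref{thm:general}(i) have the optimal dependence on $\kappa$ and $\nu$.
For planar graphs we take $a=3$.
Then $G$ has $8n$ edges, and hence Euler genus $g\leq 8n$.
So allowing $g/8$ additional edges still forces distortion $\Omega(\log g)$.

\medskip
We conclude with the proofs of the corollaries.

\begin{proof}[Proof of Corollary \ref{cor:cuts}]
Let $b(e)$ be the capacity of $e$, and let $D$ be the bound on the distortion in Theorem \ref{thm:main}.
Consider a planar spanning subgraph $H$, together with a path $P_e$ in $H$ between the ends of each $e\in E(G)$.
Define the capacities $b_H(e')=\sum_{e:\,e'\in P_e}b(e)$.
If $e$ crosses a cut, then so does $P_e$.
Hence no cut has smaller capacity in $H$ than in $G$.

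Given positive weights $y_e$, apply Theorem \ref{thm:main} with $\len(e)=y_e/b(e)$, and let the $P_e$ be shortest paths in $H$.
Some outcome satisfies
\[
\sum_{e'}y_{e'}\frac{b_H(e')}{b(e')}=\sum_e b(e)\,\len(P_e)\leq D\sum_e y_e.
\]
There are finitely many choices of $H$ and the paths, so this extends to non-negative weights by continuity.
The minimax theorem now gives a distribution with $\E[b_H(e')]\leq D\cdot b(e')$ for every edge $e'$.
Summing over the edges of a cut completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:instance}]
Let $X$ be the smaller of the cores from Lemmas \ref{lem:core} and \ref{lem:surface}, and let $F$ be given by Lemma \ref{lem:peeling}.
The first inequality follows by restriction.
For the second, take a stochastic embedding $\varphi$ of $(X,d_G)$ into a planar graph $J$, with distortion $D\geq1$, independently of $F$.
Identify each $x\in X$ in $F$ with $\varphi(x)$ in $J$.
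The resulting graph is planar, since it is obtained by 1-sums.

Two vertices in the same component of $F$ are now at distance $d_F(u,v)$.
Any other two are at distance $\rho(u)+d_J(\varphi(f(u)),\varphi(f(v)))+\rho(v)$.
Both quantities are at least $d_G(u,v)$.
By \eqref{eq:quotient}, the expected distance between the ends of an edge $e\notin F$, given $F$, is at most $(1+D)\lambda(e)$.
By Lemma \ref{lem:peeling}, the distortion is $O(D)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sdp}]
A solution of the relaxation is a pseudometric $d$ of negative type on $V(G)$.
Its value is the capacity-weighted sum of $d$ over the edges, divided by the demand-weighted sum of $d$ over all pairs.
By adding an arbitrarily small multiple of the uniform metric, we may assume that $d$ is a metric.
Set $\len(\{u,v\})=d(u,v)$ on the edges, so that $d\leq d_G$.
Let $X$ and $F$ be given by Lemmas \ref{lem:core} and \ref{lem:peeling} for planar graphs.

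Chang, Naor and Ren \cite{CNR} proved that $n$-point metrics of negative type embed into $L_1$ with distortion $O(\sqrt{\log n})$.
So there is an $L_1$ metric $d_X$ on $X$ with $d\leq d_X\leq D\cdot d$, where $D=O(\sqrt{\log(\kappa+1)})$.
On each component of $F$ there is an $L_1$ metric between $d_F$ and $\alpha\cdot d_F$.
Glue each of these to $(X,d_X)$ at its vertex in $X$.
Gluing at one point preserves embeddability into $L_1$, so we obtain an $L_1$ metric $d'$ on $V(G)$.

By the triangle inequality for $d$, we have $d'\geq d$.
For an edge $e=\{u,v\}$ in $F$ we have $d'(u,v)\leq\alpha\cdot\len(e)$.
For any other edge, \eqref{eq:quotient} gives $d'(u,v)\leq(\alpha+D)\lambda(e)$.
By Lemma \ref{lem:peeling}, the $L_1$ metric $\E[d']$ is at least $d$ on all pairs, and at most $O(\alpha+D)\cdot d$ on the edges.
It is a non-negative combination of cut metrics, and one of these cuts has value at most $O(\alpha+D)$ times the value of $d$.
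\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AGGNT} I.~Abraham, C.~Gavoille, A.~Gupta, O.~Neiman, and K.~Talwar. Cops, robbers, and threatening skeletons: padded decomposition for minor-free graphs. \emph{SIAM J. Comput.}, 2019.

\bibitem{AN19} I.~Abraham and O.~Neiman. Using petal-decompositions to build a low stretch spanning tree. \emph{SIAM J. Comput.}, 2019.

\bibitem{AKPW} N.~Alon, R.~M. Karp, D.~Peleg, and D.~West. A graph-theoretic game and its application to the $k$-server problem. \emph{SIAM J. Comput.}, 1995.

\bibitem{AF09} R.~Andersen and U.~Feige. Interchanging distance and capacity in probabilistic mappings. arXiv:0907.3631, 2009.

\bibitem{And86} T.~Andreae. On a pursuit game played on graphs for which a minor is excluded. \emph{J. Combin. Theory Ser. B}, 1986.

\bibitem{BLS09} G.~Borradaile, J.~R. Lee, and A.~Sidiropoulos. Randomly removing $g$ handles at once. In \emph{SoCG}, 2009.

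\bibitem{CV02} R.~Carr and S.~Vempala. Randomized metarounding. \emph{Random Structures Algorithms}, 2002.

\bibitem{CNR} A.~Chang, A.~Naor, and K.~Ren. Random zero sets with local growth guarantees. Preprint, 2024.

\bibitem{CCLMST} H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than. Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more. In \emph{SODA}, 2024.

\bibitem{CCGGP} M.~Charikar, C.~Chekuri, A.~Goel, S.~Guha, and S.~Plotkin. Approximating a finite metric by a small number of tree metrics. In \emph{FOCS}, 1998.

\bibitem{Dvo13} Z.~Dvo\v{r}\'ak. Constant-factor approximation of the domination number in sparse graphs. \emph{European J. Combin.}, 2013.

\bibitem{EGKRTT} M.~Englert, A.~Gupta, R.~Krauthgamer, H.~R\"acke, I.~Talgam-Cohen, and K.~Talwar. Vertex sparsifiers: new results from old techniques. \emph{SIAM J. Comput.}, 2014.

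\bibitem{ES63} P.~Erd\H{o}s and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg}, 1963.

\bibitem{EW05} J.~Erickson and K.~Whittlesey. Greedy optimal homotopy and homology generators. In \emph{SODA}, 2005.

\bibitem{FRT04} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. System Sci.}, 2004.

\bibitem{Fil19} A.~Filtser. On strong diameter padded decompositions. In \emph{APPROX}, 2019. Full version: arXiv:1906.09783.

\bibitem{Haj26} M.~Hajiaghayi. Logarithmic embeddings into probabilistic spanning trees for distances and capacities. arXiv:2611.05189, 2026.

\bibitem{HOQRS} J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich, and S.~Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. \emph{European J. Combin.}, 2017.

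\bibitem{HLMR} J.~Hodor, H.~La, P.~Micek, and C.~Rambaud. Centered colorings and weak coloring numbers in minor-closed graph classes. arXiv:2603.13097, 2026.

\bibitem{IS07} P.~Indyk and A.~Sidiropoulos. Probabilistic embeddings of bounded genus graphs into planar graphs. In \emph{SoCG}, 2007.

\bibitem{LN05} J.~R. Lee and A.~Naor. Extending Lipschitz functions via random metric partitions. \emph{Invent. Math.}, 2005.

\bibitem{LS09} J.~R. Lee and A.~Sidiropoulos. On the geometry of graphs with a forbidden minor. In \emph{STOC}, 2009.

\bibitem{LS10} J.~R. Lee and A.~Sidiropoulos. Genus and the geometry of the cut graph. In \emph{SODA}, 2010.

\bibitem{Mad67} W.~Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.}, 1967.

\bibitem{MS12} Y.~Makarychev and A.~Sidiropoulos. Planarizing an unknown surface. In \emph{APPROX}, 2012. arXiv:1206.4898.

\bibitem{MT01} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

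\bibitem{NY18} A.~Naor and R.~Young. Vertical perimeter versus horizontal perimeter. \emph{Ann. of Math.}, 2018.

\bibitem{OpenAI} OpenAI. Planar graph metrics embed into $L_1$ with constant distortion. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Rac08} H.~R\"acke. Optimal hierarchical decompositions for congestion minimization in networks. In \emph{STOC}, 2008.

\bibitem{RS86} N.~Robertson and P.~Seymour. Graph minors V: Excluding a planar graph. \emph{J. Combin. Theory Ser. B}, 1986.

\bibitem{RS95} N.~Robertson and P.~Seymour. Graph minors XIII: The disjoint paths problem. \emph{J. Combin. Theory Ser. B}, 1995.

\bibitem{RS04} N.~Robertson and P.~Seymour. Graph minors XX: Wagner's conjecture. \emph{J. Combin. Theory Ser. B}, 2004.

\bibitem{RS24} N.~Robertson and P.~Seymour. Excluding disjoint Kuratowski graphs. arXiv:2405.05381, 2024.

\bibitem{Sid10} A.~Sidiropoulos. Optimal stochastic planarization. In \emph{FOCS}, 2010. arXiv:1004.1666.

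\end{thebibliography}

\end{document}
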